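\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linear embeddings and abelian isotropy]{Linear embeddings and group actions with abelian isotropy subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of \"Unl\"u and Yal\c c\i n: a smooth action of a finite group on a manifold $M$, with abelian isotropy subgroups of rank at most $k$, gives rise to a free smooth action on the product of $M$ with $k$ spheres. Each sphere comes from the cokernel of an equivariant family of injective matrices, which we construct using Bott's integral formula and linear algebra. The proof uses neither fusion systems nor the L\"uck--Oliver theorem. It also yields free homologically trivial actions of all finite groups on products of spheres.
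\end{abstract}

\maketitle

\section{Introduction and statement of results}

The finite groups that act freely on a sphere were determined by Madsen, Thomas and Wall \cite{MTW}, following work of Smith and Milnor. On a product of spheres, a basic way to obtain a free action is to add one factor at a time, making the isotropy subgroups smaller at each step. Progress is measured by the \emph{rank} of an isotropy subgroup, the largest $r$ such that it contains $(\bbZ/p)^r$ for some prime $p$. \"Unl\"u and Yal\c c\i n showed that for abelian isotropy subgroups one sphere per unit of rank is enough.

\begin{theorem}[{\cite[Theorem 1.1]{UY2}}]\label{thm:main}
Suppose that a finite group $G$ acts smoothly on a manifold $M$, and that every isotropy subgroup is abelian of rank at most $k$. Then there are positive integers $n_1,\dots,n_k$ and a free smooth action of $G$ on $M\times\bbS^{n_1}\times\dots\times\bbS^{n_k}$.
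\end{theorem}

Here $M$ is finite dimensional. It may be noncompact and may have boundary.

The original proof rests on a theorem of L\"uck and Oliver \cite{LO}, which produces an equivariant vector bundle from a compatible family of representations that factors through an auxiliary finite group. That group is built from a biset, using fusion systems and a theorem of Park \cite{Park}, and the bundle is then smoothed as in \cite{UY1}. Yal\c c\i n \cite{Y} later weakened the factorization hypothesis.

In this paper we give a direct proof. We write down a virtual representation $U-W$ of $G$ and look for an equivariant map from $M$ to the space of injective linear maps $W\to U$. Its cokernel is the bundle we need. The obstruction to building the map over the next skeleton is an integral over the boundary of each simplex. It is therefore the coboundary of a complex-valued cochain, and a multiple of it is the coboundary of an integer-valued one. Apart from textbook facts, we quote only Bott's description of $\pi_q\GL_n(\bbC)$ and the existence of equivariant triangulations.

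Several of the ideas have earlier sources. For $p$-groups our virtual character is the one used by Klaus \cite{K} for the homotopy version of Theorem \ref{thm:main}; we multiply his formulas over all primes. Killing obstructions by Whitney sums is the method of \cite{LO}. When all multiplicities in $U-W$ are large there are no obstructions (compare \cite{BL}), but here some multiplicities have to be zero.

The closest earlier argument is that of Pardon \cite{P}. He uses Bott periodicity and the Chern character to construct bundles on orbispaces whose fibres are multiples of regular representations, and an arXiv version of his paper remarks that other characters can be treated in the same way. So we do not claim the existence of our bundles as new. Pardon's proof introduces a Chern character on the inertia stack, proves it rational by a splitting principle, and keeps it trivial throughout an induction. Working with matrices removes these three steps. It also makes the bundle smooth and nonequivariantly trivial with almost no extra work.

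The second theorem of \cite{UY2} gives free homologically trivial actions of solvable groups on products of spheres. Our construction gives this too, in the following form.

\begin{theorem}\label{thm:fixity}
Let $V$ be a faithful complex representation of a finite group $G\neq1$, and let $s=\max_{g\ne1}\dim V^g$. Then $G$ has a free, smooth, homologically trivial action on a product of $s+1$ spheres.
\end{theorem}

This was proved up to homotopy in \cite{UY3}, and Davis \cite{D} deduced a smooth version with one more sphere.

Section \ref{sec:construction} contains the construction. We apply it to Theorem \ref{thm:main} in Section \ref{sec:abelian} and to Theorem \ref{thm:fixity} in Section \ref{sec:fixity}.

\section{Constructing smooth actions}\label{sec:construction}

The goal of this section is Proposition \ref{prop:action}, which adds one sphere to a given action. Throughout, $G$ is a finite group and representations are unitary and finite dimensional. For a virtual character $\chi$ of $G$, a subgroup $H$ and an irreducible character $\lambda\in\Irr(H)$, we write $\langle\chi,\lambda\rangle_H$ for the multiplicity of $\lambda$ in $\chi|_H$.

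\subsection{Spaces of embeddings}
For complex vector spaces $A$ and $B$, let $\Emb(A,B)$ be the open subset of $\Hom(A,B)$ consisting of the injective maps. We use two classical facts, in which $0\le q\le d$ and $d\geq1$.

\begin{enumerate}
\item[(S)] If $\dim B-\dim A\ge d$, then $\pi_q\Emb(A,B)=0$. Indeed, this space is homotopy equivalent to a complex Stiefel manifold, which is $2(\dim B-\dim A)$-connected.

\item[(B)] (Bott \cite{B}; see \cite{BS} for the formula.) Let $\dim A=\dim B\ge d$, so that $\Emb(A,B)$ is a copy of $\GL(A)$. If $q$ is even, then $\pi_q\Emb(A,B)=0$. If $q$ is odd, there is a constant $\kappa_q$, depending only on $q$, such that
\[
\deg f=\int_{\bbS^q}\omega(f),\qquad \omega(f)=\kappa_q\tr\bigl((f^{-1}df)^q\bigr),
\]
defines an isomorphism $\pi_q\Emb(A,B)\to\bbZ$.
\end{enumerate}

The form $\omega(f)$ is the pullback of a closed form, so the formula also applies to maps that are smooth on each simplex of a triangulated sphere. Clearly $\omega(f\oplus f')=\omega(f)+\omega(f')$, and $\omega(f)$ does not change when $f$ is composed on either side with a constant isomorphism.

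Now let $W$ and $U$ be representations of $G$, and let $G$ act on $\Emb(W,U)$ by conjugation. For $\lambda\in\Irr(H)$, afforded by a representation $V_\lambda$, put $W_\lambda=\Hom_H(V_\lambda,W)$. When $H$ is abelian this is just the $\lambda$-eigenspace. An $H$-linear map $f:W\to U$ induces maps $f_\lambda:W_\lambda\to U_\lambda$, and Schur's lemma gives
\begin{equation}\label{eq:fixed}
\Emb(W,U)^H=\prod_{\lambda\in\Irr(H)}\Emb(W_\lambda,U_\lambda).
\end{equation}
If $K\le H$ and $\mu\in\Irr(K)$, then under identifications that do not depend on $f$ we have
\begin{equation}\label{eq:restrict}
f_\mu=\bigoplus_{\lambda\in\Irr(H)}f_\lambda^{\oplus\langle\lambda,\mu\rangle_K}.
\end{equation}

\subsection{Construction of equivariant embeddings}
Let $X$ be a finite simplicial $G$-complex in which the vertices of each simplex are ordered, compatibly with faces and with the action. The stabilizer $G_\sigma$ of a simplex $\sigma$ then fixes $\sigma$ pointwise.

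\begin{proposition}\label{prop:embedding}
Let $\chi$ be a virtual character of $G$ whose restriction to every $G_\sigma$ is a character. Then there are an integer $n\ge1$, representations $W$ and $U$ with $\chi_U-\chi_W=n\chi$, and a $G$-map $f:X\to\Emb(W,U)$.
\end{proposition}

\begin{proof}
Fix $d\ge\max(1,\dim X)$. Write $\chi=\chi_{U_0}-\chi_{W_0}$ and start with
\[
W=(W_0\oplus\bbC G)^{\oplus d},\qquad U=(U_0\oplus\bbC G)^{\oplus d}.
\]
Call a pair $(\sigma,\lambda)$ with $\lambda\in\Irr(G_\sigma)$ \emph{tight} if $\langle\chi,\lambda\rangle_{G_\sigma}=0$. Then $\Emb(W_\lambda,U_\lambda)$ is as in (B) for tight pairs, and as in (S) for all other pairs. This remains true when $W$ and $U$ are replaced by their $m$-fold sums.

We build $f$ by induction on the skeleta. The spaces \eqref{eq:fixed} are nonempty for $H=G_\sigma$, so $f$ can be defined on the vertices. Suppose that it is defined on $X^{(q)}$, where $q<d$. By \eqref{eq:fixed}, extending $f$ over the orbit of a $(q+1)$-simplex $\tau$ amounts to extending each map
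\[
f_\mu:\partial\tau\to\Emb(W_\mu,U_\mu),\qquad\mu\in\Irr(G_\tau),
\]
over $\tau$. By (S) and (B), this is possible unless $q$ is odd, $(\tau,\mu)$ is tight, and $\deg(f_\mu|_{\partial\tau})\ne0$. So let $q$ be odd. We will change $f$ so that all these degrees vanish.

\smallskip\noindent
\emph{The degrees form a coboundary.} Realize $X$ in the permutation representation on its vertices. Approximating $f$ by a polynomial map into $\Hom(W,U)$ and averaging over $G$, we may assume that $f$ is smooth on each simplex.

By a \emph{cochain} we mean a $G$-invariant complex-valued function on the tight pairs $(\sigma,\lambda)$ with $\dim\sigma=q$. Since $f$ is equivariant,
\[
c_f(\sigma,\lambda)=\int_\sigma\omega(f_\lambda)
\]
is a cochain. For any cochain $c$, and a tight pair $(\tau,\mu)$ where $\tau$ has $q$-dimensional faces $\tau_0,\dots,\tau_{q+1}$, put
\[
\delta c(\tau,\mu)=\sum_{j=0}^{q+1}(-1)^j\sum_{\lambda\in\Irr(G_{\tau_j})}\langle\lambda,\mu\rangle_{G_\tau}\,c(\tau_j,\lambda).
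\]
Only tight pairs $(\tau_j,\lambda)$ occur with a nonzero coefficient, because
\[
0=\langle\chi,\mu\rangle_{G_\tau}=\sum_\lambda\langle\chi,\lambda\rangle_{G_{\tau_j}}\langle\lambda,\mu\rangle_{G_\tau}
\]
is a sum of nonnegative terms. Applying \eqref{eq:restrict} on each face of $\tau$ gives
\begin{equation}\label{eq:coboundary}
\deg(f_\mu|_{\partial\tau})=\delta c_f(\tau,\mu).
\end{equation}

\smallskip\noindent
\emph{Clearing denominators.} Choose a $\bbQ$-linear map $r:\bbC\to\bbQ$ with $r(1)=1$, and put $b=r\circ c_f$. The operator $\delta$ has integer coefficients, and $\delta c_f$ has integer values by \eqref{eq:coboundary}. Hence $\delta b=r\circ\delta c_f=\delta c_f$. Let $m$ be a common denominator of the finitely many values of $b$. Replacing $W$, $U$ and $f$ by their $m$-fold sums multiplies $c_f$ and $b$ by $m$. So we may assume that $b$ has integer values.

\smallskip\noindent
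\emph{Correcting $f$.} Take one $q$-simplex $\sigma$ from each orbit. For each tight pair $(\sigma,\lambda)$, use (B) to choose a smooth map $h_\lambda:\sigma\to\GL(W_\lambda)$, equal to $1$ near $\partial\sigma$, with $\int_\sigma\omega(h_\lambda)=-b(\sigma,\lambda)$. For the other $\lambda$ put $h_\lambda=1$. These maps extend equivariantly to a $G$-map $h:X^{(q)}\to\GL(W)$ with $c_h=-b$.

Consider the pointwise product $fh:X^{(q)}\to\Emb(W,U)$, which is again a $G$-map. Pointwise multiplication induces addition on the homotopy groups of a topological group, and \eqref{eq:coboundary} holds for $h$ just as for $f$. Therefore
\[
\deg\bigl((fh)_\mu|_{\partial\tau}\bigr)=\delta c_f(\tau,\mu)-\delta b(\tau,\mu)=0
\]
for every tight pair $(\tau,\mu)$. Thus $fh$ extends to $X^{(q+1)}$, which completes the induction.
\end{proof}

\subsection{From embeddings to actions}

\begin{proposition}\label{prop:action}
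Let $G$ act smoothly on $M$. Let $\chi$ be a virtual character of $G$, with $\chi(1)>0$, whose restriction to every isotropy subgroup is a character. Then for some $N>\dim M$ there is a smooth $G$-action on $M\times\bbS^N$, covering the action on $M$, such that $\langle\chi,1\rangle_K>0$ for each of its isotropy subgroups $K$.
\end{proposition}

\begin{proof}
Let $d=\dim M$, and let $T$ be the disjoint union of the sets $G/H$ over the isotropy subgroups $H$ of $M$. Let $X$ be the join of $d+1$ copies $T_0,\dots,T_d$ of $T$, with the vertices of each simplex ordered by their index. Every $G_\sigma$ lies in an isotropy subgroup of $M$, so Proposition \ref{prop:embedding} gives a $G$-map $f:X\to\Emb(W,U)$ with $\chi_U-\chi_W=n\chi$. Taking direct sums, we may assume that $n>d$.

A smooth $G$-manifold has an equivariant triangulation \cite{I}. Send the barycentres of the $j$-simplices of $M$ equivariantly into $T_j$, and extend linearly over the barycentric subdivision. This gives a $G$-map $M\to X$. Its composite with $f$ takes values in a compact subset of the open set $\Emb(W,U)$. So uniform approximation by a smooth map, followed by averaging over $G$, gives a smooth $G$-map $F:M\to\Emb(W,U)$.

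The orthogonal complements $E_x=(F(x)W)^\perp$ form a smooth $G$-subbundle $E$ of $M\times U$, and $G_x$ acts on $E_x$ with character $n\chi|_{G_x}$. Since $\dim U-\dim W=n\chi(1)>d$, the map $F$ is nonequivariantly null-homotopic by (S). Hence $E$ is trivial as a smooth vector bundle. Its unit sphere bundle $\bbS(E)$ is therefore diffeomorphic over $M$ to $M\times\bbS^N$, where $N=2n\chi(1)-1>d$. Finally, the stabilizer $K$ of a point of $\bbS(E)$ fixes a nonzero vector in some $E_x$, so $\langle\chi,1\rangle_K>0$.
\end{proof}

\section{Actions with abelian isotropy subgroups}\label{sec:abelian}

It remains to choose $\chi$. Let $k\ge1$. For each prime $p$ dividing $|G|$, put
\[
\theta_p(g)=\begin{cases}
p^k-1&\text{if the order of $g$ is prime to $p$,}\\
-1&\text{if the order of $g$ is divisible by $p$ but not by $p^2$,}\\
0&\text{otherwise,}
\end{cases}
\]
and let $\chi=|G|\prod_p\theta_p$. Note that $\chi(1)>0$.

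\begin{lemma}\label{lem:character}
The function $\chi$ is a virtual character of $G$. If $A\le G$ is abelian of rank at most $k$, then $\chi|_A$ is a character. If moreover $A$ has rank exactly $k$, then $\langle\chi,1\rangle_A=0$.
\end{lemma}

\begin{proof}
For $\psi\in\Irr(G)$, the number $\langle\chi,\psi\rangle_G=\sum_g\overline{\psi(g)}\prod_p\theta_p(g)$ is an algebraic integer. It is Galois invariant, because for $t$ prime to $|G|$ the map $g\mapsto g^t$ permutes $G$ and preserves orders. So it is an integer, and $\chi$ is a virtual character.

Let $\lambda\in\Irr(A)$ and $A[p]=\{a\in A: a^p=1\}$. Since $A$ is the product of its Sylow subgroups,
\[
\langle\chi,\lambda\rangle_A=|G:A|\prod_p\Bigl(p^k-\sum_{a\in A[p]}\overline{\lambda(a)}\Bigr).
\]
Each inner sum is $0$ or $|A[p]|$, and $|A[p]|\le p^k$, so every factor is nonnegative. If $\lambda=1$ and $|A[p]|=p^k$, then the factor at $p$ is zero.
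\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=0$, the action on $M$ is already free. If $k\ge1$, Lemma \ref{lem:character} allows us to apply Proposition \ref{prop:action} to $\chi$, and we get a smooth action on $M\times\bbS^{n_1}$. Each of its isotropy subgroups $K$ lies in an isotropy subgroup of $M$, so it is abelian of rank at most $k$. Since $\langle\chi,1\rangle_K>0$, the lemma shows that the rank is at most $k-1$. The theorem follows by induction on $k$.
\end{proof}

\begin{remark}
Fusion systems can be avoided even on the original route through \cite{LO}. For each abelian isotropy subgroup $A$, realize $\chi|_A$ by diagonal matrices. These lie in the finite group of monomial matrices whose nonzero entries are $|G|$-th roots of unity. Isomorphic diagonal representations are conjugate by a permutation matrix, so the family factors through this finite group.
\end{remark}

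\section{Homologically trivial actions}\label{sec:fixity}

We first note, as in \cite[Section 4]{UY2}, that the construction preserves homological triviality. In the proof of Proposition \ref{prop:action}, the group $G$ preserves the complex orientation of $E$, and $N>\dim M$. So the Gysin sequence identifies the $G$-module $H_j(\bbS(E))$ with $H_j(M)$ for $j<N$ and with $H_{j-N}(M)$ for $j\ge N$. The induction below follows the fixity method of \cite{ADU,UY3}.

\begin{proof}[Proof of Theorem \ref{thm:fixity}]
For $0\le j\le s+1$ we construct a smooth homologically trivial action on a product $M_j$ of $j$ spheres, such that $\dim V^H\ge j$ for every isotropy subgroup $H$. Let $M_0$ be a point. Given $M_j$ with $j\le s$, the virtual character $\chi_V-j$ restricts to a character on every isotropy subgroup, and its degree is positive because $s<\dim V$. Proposition \ref{prop:action} then gives $M_{j+1}=M_j\times\bbS^N$, whose isotropy subgroups $K$ satisfy $\dim V^K-j>0$. On $M_{s+1}$ we have $\dim V^K>s$, which forces $K=1$.
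\end{proof}

\begin{thebibliography}{99}

\bibitem{ADU} A.~Adem, J.~F. Davis and \"O.~\"Unl\"u, \emph{Fixity and free group actions on products of spheres}, Comment. Math. Helv. \textbf{79} (2004), 758--778.

\bibitem{BL} E.~Becerra and E.~Lupercio, \emph{Regular bundles on orbifolds II: ranks and obstructions}, arXiv:2610.02555.

\bibitem{B} R.~Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. (2) \textbf{70} (1959), 313--337.

\bibitem{BS} R.~Bott and R.~Seeley, \emph{Some remarks on the paper of Callias}, Comm. Math. Phys. \textbf{62} (1978), 235--245.

\bibitem{D} J.~F. Davis, \emph{Any finite group acts freely and homologically trivially on a product of spheres}, Proc. Amer. Math. Soc. \textbf{144} (2016), 379--386.

\bibitem{I} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

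\bibitem{K} M.~Klaus, \emph{Constructing free actions of $p$-groups on products of spheres}, Algebr. Geom. Topol. \textbf{11} (2011); arXiv:1011.1274.

\bibitem{LO} W.~L\"uck and B.~Oliver, \emph{The completion theorem in $K$-theory for proper actions of a discrete group}, Topology \textbf{40} (2001), 585--616.

\bibitem{MTW} I.~Madsen, C.~B. Thomas and C.~T.~C. Wall, \emph{The topological spherical space form problem II}, Topology \textbf{15} (1976), 375--382.

\bibitem{P} J.~Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. \textbf{158} (2022); arXiv:1906.05816.

\bibitem{Park} S.~Park, \emph{Realizing a fusion system by a single finite group}, Arch. Math. \textbf{94} (2010), 405--410.

\bibitem{UY1} \"O.~\"Unl\"u and E.~Yal\c c\i n, \emph{Fusion systems and constructing free actions on products of spheres}, Math. Z. \textbf{270} (2012); arXiv:1006.5797.

\bibitem{UY2} \"O.~\"Unl\"u and E.~Yal\c c\i n, \emph{Fusion systems and group actions with abelian isotropy subgroups}, arXiv:1104.2696.

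\bibitem{UY3} \"O.~\"Unl\"u and E.~Yal\c c\i n, \emph{Constructing homologically trivial actions on products of spheres}, Indiana Univ. Math. J. \textbf{62} (2013); arXiv:1203.5882.

\bibitem{Y} E.~Yal\c c\i n, \emph{Rank three $p$-group actions on products of spheres}, arXiv:1412.3141.

\end{thebibliography}

\end{document}
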